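\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{{\sf D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cinf}{\mathcal{C}^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\maps}{\colon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\sx}[1]{\langle #1\rangle}

\title{Convenient Model Categories of Smooth Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baez and Hoffnung proved that the concrete sheaves on a concrete site
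form a quasitopos with all limits and colimits.  We strengthen their
theorem to include homotopy theory.  This quasitopos and all its slices
are combinatorial model categories, Quillen equivalent to simplicial
presheaves with any `admissible' class of weak equivalences, and no other
classes can occur.  Any given set of spaces can be made cofibrant, and we
determine which parametrized mapping spaces are right Quillen functors.
The same holds for Grothendieck quasitoposes.  As an application, there is
a homotopy category of diffeological spaces that contains differentiable
stacks as a full subcategory.  We also show where convenience ends.  With
the usual weak equivalences, no model structure on diffeological spaces,
Chen spaces or simplicial complexes is cartesian, and none has all objects
cofibrant.
\end{abstract}

\section{Introduction}

A topologist asks two things of a category of spaces.  The standard
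constructions should exist, and they should be usable in homotopy theory.
Compactly generated spaces meet both demands.  What about smooth spaces?

Baez and Hoffnung \cite{BH}, following Penon and Dubuc \cite{Dubuc}, dealt
with the first demand.  They showed that Chen spaces, diffeological spaces
and simplicial complexes are the concrete sheaves on suitable concrete
sites, and that the concrete sheaves on any concrete site form a
quasitopos with all limits and colimits.  The most general theorem of this
kind concerns sheaves for one topology that are separated for a second.
These form exactly the locally presentable quasitoposes, also called
Grothendieck quasitoposes \cite{BP,GL,Johnstone}.

For a topos, the second demand is met by Cisinski's theory
\cite{Cisinski}.  For concrete sheaves there is an obstacle.  To form a
pushout we must identify plots that have the same underlying function, and
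this can change the homotopy type.  Model structures have therefore been
built one site at a time, for a particular class of weak equivalences.

Here we treat all sites and all classes together.  Let $\E$ be the
category of concrete sheaves on a concrete site, or more generally a
Grothendieck quasitopos.  Let $W$ be a class of weak equivalences of
simplicial presheaves on the site that is `admissible'
(Def.\ \ref{admissible}).  In the three examples above, this just means
that $W$ contains the sheafification maps and the projections
$X\times\Omega\to X$, where $\Omega$ is the weak subobject classifier.
Taking the quasitopos structure as known, we prove in Thm.\ \ref{main}
that:
\begin{itemize}
\item $\E$ is a left proper combinatorial model category, with weak
equivalences $W$ and monic cofibrations.  So is the category of spaces
over any base $B$.
\item These are Quillen equivalent to the corresponding categories of
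simplicial presheaves.  So, up to homotopy, concreteness costs nothing.
\item Any given set of spaces can be made cofibrant.
\item The parametrized mapping space functor $\E_B(X,-)$ can be made right
Quillen precisely when $X\times_B-$ preserves weak equivalences.
\item Admissibility is necessary for these conclusions.
\end{itemize}

One would like still more: a single model structure satisfying the
pushout-product axiom, with every object cofibrant, as for simplicial
sets.  Both wishes are impossible to grant, even separately.  In
Thms.\ \ref{not.cartesian} and \ref{not.cofibrant} we prove this for all
three examples, with no assumption on the cofibrations.

The closest earlier work is as follows.  Kihara \cite{Kihara1,Kihara2}
built a model structure on diffeological spaces that is Quillen equivalent
to simplicial sets, and noted that his construction applies to Chen
spaces.  All objects are fibrant in his structure, which we do not claim
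for ours.  Haraguchi and Shimakawa \cite{HS} take another approach.  Pavlov
\cite{Pavlov} disproved the existence of a structure conjectured by
Christensen and Wu \cite{CW}.  He then dropped concreteness, and obtained a
cartesian model structure on all sheaves in which manifolds are cofibrant.
Our results show that concreteness is compatible with the second of these
properties but not the first.  Failures of particular structures were
known: Kihara's is not simplicial \cite{Kihara2}, and its analogue for
sheaves is not cartesian \cite{Clough}.  Matsushita \cite{Matsushita} and
Minichiello \cite{Minichiello} built model structures on graphs and on
simplicial complexes.

Our construction combines known ideas.  Like Matsushita and Minichiello, we
use Thomason's double subdivision and the collars it provides
\cite{Thomason}.  Using a subobject classifier as an interval is Cisinski's
idea, and our singular complex is of the kind used by Morel and Voevodsky
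\cite{MV}.  Testing a trivial cofibration with a pushout that exploits
concreteness is an idea from \cite{Pavlov}.

Sections \ref{smooth} and \ref{properties} state the results for smooth
spaces.  Section \ref{generalized} sets up the general framework, and
Section \ref{proofs} proves the main theorem.  Section \ref{stacks} treats
stacks, and Section \ref{inconvenient} contains the impossibility theorems.
All sites are small.

\section{Smooth Spaces}
\label{smooth}

Let `domain' mean either an open subset of some $\R^n$, or a convex subset
of some $\R^n$ with nonempty interior.  The first choice leads to
diffeological spaces and the second to Chen spaces.

\begin{definition}
A {\bf smooth space} is a set $X$ with a collection of functions from
domains to $X$, called {\bf plots}.  This collection contains the constant
functions, is closed under precomposition with smooth maps, and contains
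every function that is locally a plot.  A {\bf smooth map} sends plots to
plots.  We write $\cinf$ for either of the resulting categories.
\end{definition}

Smooth spaces are the concrete sheaves on the site of domains and open
covers.  Simplicial complexes are the concrete sheaves on the site of
nonempty finite sets, where every presheaf is a sheaf \cite{BH}.  In each
case the weak subobject classifier $\Omega$ is the set $\{\bot,\top\}$,
with every function into it counted as a plot.

For any small category $\D$, let $\Ps$ be the category of simplicial
presheaves on $\D$.  We regard presheaves of sets as discrete objects of
$\Ps$.

\begin{definition}
A {\bf class of weak equivalences} is the class $W$ of weak equivalences in
a left Bousfield localization of the projective model structure on $\Ps$ at
a set of maps.  We call this localization $\Ps_W$.
\end{definition}

We use some standard facts about such a class.  It satisfies 2-out-of-3 and
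is closed under retracts, and it contains every map that becomes invertible
in the homotopy category.  It is an accessible, accessibly embedded
subcategory of the arrow category \cite[Sec.\ A.2.6]{Lurie}.  It is closed
under homotopy colimits.  Coproducts, filtered colimits and pushouts along
monomorphisms are homotopy colimits.  Each simplicial presheaf is the
homotopy colimit of its presheaves of $n$-simplices.

\subsection{Examples}

Suppose $\D$ is a site and $I\in\Ps$ has a global point.  Localizing
Jardine's local model structure at the projections $D\times I\to D$, for
$D\in\D$, gives a class $W_I$.  It is stable under products with arbitrary
objects, and it contains $X\times I\to X$ for all $X$.  Moreover
$\Ps_{W_I}$ is right proper \cite[Ch.\ 7]{Jardine}.  (Right properness
depends only on the weak equivalences.)

\begin{enumerate}
\item For diffeological spaces, $\Ps_{W_\R}$ is Quillen equivalent to
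simplicial sets.  A smooth map lies in $W_\R$ if and only if it induces a
weak equivalence of smooth singular complexes \cite{BBP,Bunk,Dugger}.
These are the usual smooth weak equivalences.

\item The class $W_\Omega$ is much finer.  Suppose $I$ has two points that
some map $I\to\Omega$ sends to $\bot$ and $\top$.  Then
\begin{equation}\label{contained}
W_\Omega\subseteq W_I ,
\end{equation}
since $I\times\Omega\to\Omega\times\Omega\xrightarrow{\wedge}\Omega$
contracts $\Omega$.  In particular $W_\Omega\subseteq W_\R$.

\item For simplicial complexes, $W_\Omega$ makes every representable
contractible, and gives the homotopy theory of spaces.
\end{enumerate}

\section{Convenient Properties of Smooth Spaces}
\label{properties}

For smooth spaces our results take the following form.  The proofs come
from later sections.

\begin{theorem}\label{smooth.thm}
Let $W$ be $W_\R$ or $W_\Omega$, and let $\mathcal X$ be any set of smooth
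spaces.  The quasitopos $\cinf$ has a proper combinatorial model structure
with weak equivalences $W$, Quillen equivalent to $\Ps_W$, such that every
$X\in\mathcal X$ is cofibrant and has $\cinf(X,-)$ right Quillen.
\end{theorem}

\begin{proof}
Both classes are admissible, as explained after Def.\ \ref{admissible}.
Apply Thm.\ \ref{main} with $B=1$, taking $\Ss$ to consist of the finite
products of domains and members of $\mathcal X$.
\end{proof}

\begin{itemize}
\item Manifolds

We can let $\mathcal X$ contain a copy of every second countable manifold
with corners.  Diffeological spaces then model the homotopy theory of
spaces with all these manifolds cofibrant.

\item Stacks

With $W=W_\Omega$, the homotopy category of diffeological spaces has a full
subcategory equivalent to the category of differentiable stacks and
isomorphism classes of maps (Prop.\ \ref{stack.prop}).  So a diffeological
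space can encode a stack, including its isotropy groups and its smooth
structure.

\item Limitations

No model structure on $\cinf$ with weak equivalences $W_\R$ or $W_\Omega$
is cartesian (Thm.\ \ref{not.cartesian}).  And we cannot replace the set
$\mathcal X$ by the class of all spaces, or even of all fibrant spaces
(Thm.\ \ref{not.cofibrant}).
\end{itemize}

\section{Smooth Spaces as Generalized Spaces}
\label{generalized}

\begin{definition}
Let $\D$ be a small category with Grothendieck topologies $j\subseteq k$.
A {\bf generalized space}, or just {\bf space}, is a $j$-sheaf that is
$k$-separated.  We assume that the representable presheaves are spaces, and
call them {\bf domains}.  A {\bf plot} is a map out of a domain.  We write
$\E$ for the category of spaces and $\T$ for the topos of $j$-sheaves.
\end{definition}

Given a concrete site, take $j$ to be its topology, and let a sieve be
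$k$-covering when it contains all points.  The spaces are then the concrete
sheaves \cite{GL}.  More generally, every Grothendieck quasitopos has the
form $\E$, with $\D$ a suitable generating subcategory
\cite[C2.2.13]{Johnstone}.

We need the following known facts \cite{GL,Johnstone}.  Let
$a\maps\T\to\Sh(\D,k)$ be $k$-sheafification, which preserves finite limits
and all colimits.  For a concrete site, $aX$ is the indiscrete space on the
points of $X$.
\begin{itemize}
\item A sheaf $X\in\T$ is a space if and only if $X\to aX$ is monic.  So
subsheaves of spaces are spaces, and so are directed unions of spaces.

\item The reflection $L\maps\T\to\E$ sends $X$ to its image in $aX$.  It
preserves monomorphisms.  Colimits in $\E$ are obtained by applying $L$ to
colimits in $\T$.

\item $\E$ is a locally presentable quasitopos.  In particular the category
$\E_B$ of spaces over $B$ is cartesian closed.  Its internal hom
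$\E_B(X,Y)$ is the {\bf parametrized mapping space}.

\item The weak subobject classifier $\Omega$ of $\E$ is the subobject
classifier of $\Sh(\D,k)$.  So it is a bounded distributive lattice, and it
is injective with respect to all monomorphisms of $\E$.
\end{itemize}
We write $\emptyset$ for the initial object of $\T$, and $O$ for that of
$\Sh(\D,k)$.  The symbol $\sqcup$ denotes coproducts and pushouts in $\T$.

\begin{definition}\label{admissible}
A class of weak equivalences $W$ is {\bf admissible} if it contains:
\begin{enumerate}
\item[\rm(W1)] the map from any presheaf of sets to its $j$-sheafification;
\item[\rm(W2)] the projection $X\times\Omega\to X$, for every space $X$;
\item[\rm(W3)] the map $X\sqcup Y\to L(X\sqcup Y)$, for all spaces $X,Y$.
\end{enumerate}
\end{definition}

If $O=\emptyset$ then $X\sqcup Y$ is already a space, so (W3) is automatic.
For a concrete site, $O=\emptyset$ says that every domain without points is
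covered by the empty family.  This holds in our three examples.  So
$W_\Omega$ is admissible there, and by (\ref{contained}) so is $W_\R$ for
smooth spaces.

By (W1), coproducts, filtered colimits and pushouts along monomorphisms are
still homotopy colimits when we compute them in $\T$.

\section{Convenient Properties of Generalized Spaces}
\label{proofs}

In this section $W$ is admissible, except in the converse part of
Thm.\ \ref{main}.

\subsection{Simplices and Subdivisions}

A {\bf homotopy} is a map of spaces $H\maps X\times\Omega\to Y$.  It goes
from $H(-,\bot)$ to $H(-,\top)$.  Maps are {\bf homotopic} if a finite
zigzag of homotopies joins them.  A subobject $A\subseteq N$ is a {\bf
strong deformation retract} if $1_N$ is homotopic to a map factoring
through $A$, by homotopies that are stationary on $A$.

\begin{lemma}\label{homotopy.lem}
Homotopy equivalences lie in $W$.  Any pushout in $\E$ of the inclusion of
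a strong deformation retract is a homotopy equivalence.
\end{lemma}

\begin{proof}
By (W2), homotopic maps become equal in the homotopy category of $\Ps_W$.
This gives the first claim.  The functor $-\times\Omega$ preserves pushouts
in $\E$, so stationary homotopies pass to the pushout.  This gives the
second.
\end{proof}

For a finite set $\sigma$, define the simplex
\[ \sx\sigma=\{x\in\Omega^\sigma : \textstyle\bigvee_i x_i=\top\}. \]
For a concrete site this is the indiscrete space on the nonempty subsets of
$\sigma$.  A function $f\maps\sigma\to\tau$ induces
$f_*\maps\sx\sigma\to\sx\tau$, with $(f_*x)_l=\bigvee_{f(i)=l}x_i$.  If
$\sigma\subseteq P$, this identifies $\sx\sigma$ with the part of $\sx P$
where the coordinates outside $\sigma$ are $\bot$.  Thus
\[ \sx\sigma\cap\sx\tau=\sx{\sigma\cap\tau},\qquad
   \sx\emptyset=O,\qquad \sx{\{*\}}=1 . \]
For a nonempty finite poset $P$, let $|P|\subseteq\sx P$ be the union in
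$\T$ of the simplices $\sx\sigma$, as $\sigma$ ranges over the chains in
$P$.  This is a space, and it is functorial in $P$.

\begin{lemma}\label{poset.lem}
Let $P$ and $P'$ be nonempty finite posets.
\begin{enumerate}
\item For any space $Z$, the space $Z\times|P|$ is the colimit in $\E$ of
the spaces $Z\times\sx\sigma$, over the nonempty chains $\sigma$ in $P$.
\item If $f\le g\maps P\to P'$ are monotone, then $|f|$ and $|g|$ are
homotopic.  The homotopies can be chosen stationary on $|P_0|$ for any
nonempty subposet $P_0$ on which $f=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map from the union $Z\times|P|$ to a space $X$ is a family of maps on the
pieces $Z\times\sx\sigma$ that agree on pairwise intersections.  When two
chains are disjoint the intersection is $Z\times O$.  Agreement there is
automatic, because $a(Z\times O)=O$ and $X$ embeds in $aX$.  This proves
part 1.

For part 2 we move one vertex at a time, as in the theory of finite spaces
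\cite{Barmak}.  List $P$ as $p_1,\dots,p_m$, so that $p_i<p_l$ implies
$i<l$.  Let $f_r$ equal $f$ on $p_1,\dots,p_r$ and $g$ elsewhere.  Each
$f_r$ is monotone, $f_0=g$ and $f_m=f$.  The maps $u=f_{r-1}$ and $v=f_r$
differ at one element at most, where their values are comparable.  So
$u(\sigma)\cup v(\sigma)$ is a chain whenever $\sigma$ is.  Hence the
coordinatewise formula
\[ H(x,t)=u_*x\vee(t\wedge v_*x) \]
defines a homotopy $|P|\times\Omega\to|P'|$ from $u_*$ to $u_*\vee v_*$.
Exchanging $u$ and $v$ gives one from $v_*$ to $u_*\vee v_*$.  Both are
stationary wherever $u_*=v_*$.
\end{proof}

In particular $\sx{[n]}=|[n]|$ is homotopy equivalent to $1$, where
$[n]=\{0<\dots<n\}$.

Let $P_n$ be the poset of nonempty chains of nonempty subsets of $[n]$,
ordered by inclusion.  Let $\partial P_n$ consist of the chains that do not
contain $[n]$.  The nerves of these posets are $\Sd^2\Delta^n$ and
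$\Sd^2\partial\Delta^n$.  The inequalities
$\xi\subseteq\xi\cup\{[n]\}\supseteq\{[n]\}$ show that $|P_n|$ is homotopy
equivalent to $1$.  Our basic cofibrations are the inclusions
\[ i_0\maps\emptyset\to1,\qquad\qquad
   i_n\maps|\partial P_n|\to|P_n|\quad(n\ge1). \]

\subsection{Colimits}

We now deal with the obstacle described in the introduction.

\begin{definition}
A monomorphism of spaces $A\to K$ is {\bf flat} if for every map of spaces
$A\to Y$, the map $K\sqcup_AY\to L(K\sqcup_AY)$ lies in $W$.
\end{definition}

Thus a pushout in $\E$ along a flat map is a homotopy pushout in $\Ps_W$.

\begin{proposition}\label{flat.prop}
For every space $Z$ and every $n\ge0$, the map $Z\times i_n$ is flat.
\end{proposition}

\begin{proof}
For $n=0$ this is (W3), so let $n\ge1$.  Let $N_n$ be $P_n$ with the
one-element chain $\{[n]\}$ removed, and let $C_n=P_n-\partial P_n$.  Put
\[ K=Z\times|P_n|,\quad A=Z\times|\partial P_n|,\quad
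   N=Z\times|N_n|,\quad C=Z\times|C_n| . \]
These spaces have three properties.
\begin{enumerate}
\item[(a)] $K=N\cup C$.  Indeed, a chain in $P_n$ that contains the minimal
element $\{[n]\}$ lies in $C_n$, and any other chain lies in $N_n$.
\item[(b)] $A$ is a strong deformation retract of $N$.  To see this, apply
Lemma \ref{poset.lem} to the identity of $N_n$ and the map
$\xi\mapsto\xi-\{[n]\}$.
\item[(c)] $A\cap C=Z\times O$.  Moreover, a plot of $K$ whose domain maps
to $O$ lies in $Z\times O\subseteq N$, since such a domain has only one map
to $\Omega$.
\end{enumerate}
Given $A\to Y$, put $G=K\sqcup_AY$ and $G_N=N\sqcup_AY$.  By (a),
\begin{equation}\label{G}
G=G_N\sqcup_{N\cap C}C ,
\end{equation}
and $G_N\to G$ is monic.  We claim that also
\begin{equation}\label{LG}
LG=LG_N\sqcup_{N\cap C}C .
\end{equation}

To prove this we first work in the topos $\Sh(\D,k)$, writing $+$ for its
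coproduct.  By (c), $aC+aA\to aK$ is monic.  Its pushout along
$aC+aA\to aC+aY$ is the map $aC+aY\to aG$.  In a topos, a pushout of a
monomorphism is monic and the square is a pullback.  So $aC$ embeds in
$aG$, it meets $aY$ in $O$, and its preimage in $aK$ is $aC$.

It follows that $C$ and $LG_N$ are subsheaves of $aG$, with union $LG$.
Their intersection contains $N\cap C$.  Conversely, let $c$ be a plot of
$C$ whose image in $aG$ lies in $LG_N$.  Locally this image comes from a
plot of $Y$ or from a plot $\nu$ of $N$.  In the first case the domain maps
to $O$, so $c$ lies in $N$ by (c).  In the second case $\nu$ and $c$ agree
in $aK$, by the previous paragraph.  Since $K$ is separated, $c=\nu$.  So
$c$ lies locally in $N$, and hence in $N$.  The intersection is therefore
$N\cap C$, which proves (\ref{LG}).

By (\ref{G}) and (\ref{LG}), $G\to LG$ is the pushout of $G_N\to LG_N$
along a monomorphism.  So it suffices to show that $G_N\to LG_N$ lies in
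$W$.  By (b) and Lemma \ref{homotopy.lem}, both $A\to N$ and $Y\to LG_N$
lie in $W$.  So does $Y\to G_N$, being a pushout in $\T$ of the
monomorphism $A\to N$.  Now use 2-out-of-3.
\end{proof}

\begin{lemma}\label{closure.lem}
Flat maps are closed under pushouts, transfinite composites and retracts in
$\E$.  So are the flat maps that lie in $W$.
\end{lemma}

\begin{proof}
Let $A\to K$ be flat, and let $K'=L(K\sqcup_AA')$.  The map $A'\to K'$ is
monic because $L$ preserves monomorphisms.  Given $A'\to Y$, the map
\[ (K\sqcup_AA')\sqcup_{A'}Y\to K'\sqcup_{A'}Y \]
lies in $W$, since both sides are homotopy pushouts.  Both sides have the
same reflection, and the source is $K\sqcup_AY$.  So $A'\to K'$ is flat by
2-out-of-3.

Next take a continuous chain $(K_\alpha)$ of flat maps and a map
$K_0\to Y$.  Put $G_\alpha=K_\alpha\sqcup_{K_0}Y$.  We show by induction
that $G_\alpha\to LG_\alpha$ lies in $W$.  At a successor stage this map
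factors as
\[ K_{\alpha+1}\sqcup_{K_\alpha}G_\alpha\to
   K_{\alpha+1}\sqcup_{K_\alpha}LG_\alpha\to LG_{\alpha+1} . \]
The first factor lies in $W$ by induction, and the second by flatness.  At
a limit stage, $K_\alpha$, $G_\alpha$ and $LG_\alpha$ are the unions in
$\T$ of the earlier terms, and $W$ is closed under filtered colimits.

If $A'\to K'$ is a retract of $A\to K$, then $K'\sqcup_{A'}Y$ is a retract
of $K\sqcup_AY$.  This deals with retracts.  The last sentence of the lemma
follows because these pushouts and composites are homotopy colimits.
\end{proof}

\subsection{Model Structures}

Fix a space $B$, and let $\Ps_B$ be the category of simplicial presheaves
over $B$.  Give it the slice model structure coming from $\Ps_W$.  Its
cofibrations are generated by the maps
$D\times\partial\Delta^n\to D\times\Delta^n$, one for each plot $D\to B$
and each $n$.

There is a colimit-preserving functor $\Real\maps\Ps_B\to\E_B$ with
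$\Real(D\times\Delta^n)=D\times\sx{[n]}$.  Its right adjoint is given by
parametrized mapping spaces:
\[ (\Sing X)_n=\E_B(B\times\sx{[n]},X). \]
Applying subdivision and its right adjoint $\Ex$ objectwise, we obtain an
adjoint pair
\[ F=\Real\circ\Sd^2\maps\Ps_B\to\E_B,\qquad
   R=\Ex^2\circ\Sing\maps\E_B\to\Ps_B . \]
By Lemma \ref{poset.lem}, $F$ sends
$D\times\partial\Delta^n\to D\times\Delta^n$ to $D\times i_n$.

\begin{lemma}\label{R.lem}
The natural map $X\to RX$ lies in $W$ for every $X\in\E_B$.  Hence $R$
preserves and reflects weak equivalences.
\end{lemma}

\begin{proof}
By transposition, a homotopy $M\times\Omega\to M'$ induces a homotopy
\[ \E_B(B\times M',X)\times\Omega\to\E_B(B\times M,X). \]
Since $\sx{[n]}\to1$ is a homotopy equivalence, so is $X\to(\Sing X)_n$.
Thus $X\to\Sing X$ lies in $W$ in each simplicial degree, and so lies in
$W$.  Finally, $\Sing X\to\Ex^2\Sing X$ is an objectwise weak equivalence.
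\end{proof}

Now fix a set $\Ss$ of spaces over $B$ that contains all plots $D\to B$.
Put
\[ I_\Ss=\{Z\times i_n : Z\in\Ss,\ n\ge0\}, \]
where each $Z\times i_n$ lies over $B$ by way of $Z$.

\begin{proposition}\label{model.prop}
$\E_B$ has a left proper combinatorial model structure with weak
equivalences $W$ and generating cofibrations $I_\Ss$.  Its cofibrations are
flat, and every member of $\Ss$ is cofibrant.
\end{proposition}

\begin{proof}
We use Smith's theorem \cite[Thm.\ 1.7 and Prop.\ 1.15]{Beke}.  It says that
a class $W$ and a set $I$ of maps in a locally presentable category give a
combinatorial model structure under three conditions:
\begin{enumerate}
\item $W$ is accessible and accessibly embedded, satisfies 2-out-of-3, and
is closed under retracts.
\item The $I$-cofibrations in $W$ are closed under pushouts and transfinite
composites.
\item Every map with the right lifting property for $I$ lies in $W$.
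\end{enumerate}
The first holds because $\E_B\to\Ps$ is an accessible functor.  By
Prop.\ \ref{flat.prop} and Lemma \ref{closure.lem}, all
$I_\Ss$-cofibrations are flat and the second holds.  If $p$ has the right
lifting property for $I_\Ss$, then by adjointness $Rp$ is an objectwise
trivial Kan fibration.  So $p\in W$ by Lemma \ref{R.lem}, and the third
holds.

Left properness follows from flatness.  Finally, $Z\times i_0$ is the map
$\emptyset\to Z$.
\end{proof}

\begin{proposition}\label{quillen.prop}
The pair $(F,R)$ is a Quillen equivalence.  If $\Ps_W$ is right proper,
then so is $\E_B$.
\end{proposition}

\begin{proof}
Call $K\in\Ps_B$ `good' if the unit $K\to RFK$ lies in $W$.  We show that
every cofibrant $K$ is good.

The empty presheaf and the domains are good, by (W1) and Lemma
\ref{R.lem}.  The projection $D\times\Delta^n\to D$ lies in $W$, and so
does its image $D\times|P_n|\to D$ under $F$.  So $D\times\Delta^n$ is
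good.  The functor $F$ sends cell attachments to pushouts along flat maps,
and sends transfinite composites of these to directed unions.  So by Lemma
\ref{R.lem}, the identity functor and $RF$ both send cell attachments and
their transfinite composites to homotopy colimits.  By induction on $n$,
each $D\times\partial\Delta^n$ is good.  By induction on cells, every cell
complex is good, and hence so is every retract of one.

By Lemma \ref{R.lem}, it follows that $F$ preserves weak equivalences
between cofibrant objects.  It also preserves cofibrations.  If the
generating cofibrations of a combinatorial model category have cofibrant
domains, then generating trivial cofibrations can be chosen with cofibrant
domains too \cite[Cor.\ 2.7]{Barwick}.  So $F$ is left Quillen.  For
cofibrant $K$, a map $FK\to X$ lies in $W$ if and only if $RFK\to RX$ does,
and so if and only if its adjoint $K\to RX$ does.  Thus $(F,R)$ is a
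Quillen equivalence.

Right properness passes to slices.  It passes from $\Ps_B$ to $\E_B$
because $R$ preserves pullbacks and fibrations, and preserves and reflects
$W$.
\end{proof}

\subsection{Parametrized Mapping Spaces}

\begin{proposition}\label{mapping.prop}
Let $X$ be a space over $B$, and suppose $\Ss$ is closed up to isomorphism
under $X\times_B-$.  Then $\E_B(X,-)\maps\E_B\to\E_B$ is right Quillen if
and only if $X\times_B-$ preserves weak equivalences.
\end{proposition}

\begin{proof}
The left adjoint $X\times_B-$ sends $Z\times i_n$ to
$(X\times_BZ)\times i_n$, so it preserves cofibrations.  If it preserves
$W$, it is therefore left Quillen.

Conversely, suppose it is left Quillen.  Then it preserves weak
equivalences between cofibrant objects.  It also preserves trivial
fibrations, since these are stable under pullback.  Cofibrant replacement
now shows that it preserves all weak equivalences.
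\end{proof}

We can now assemble our main theorem.

\begin{theorem}\label{main}
Let $\E$ be the category of concrete sheaves on a concrete site, or any
category of generalized spaces, and let $W$ be admissible.  Then $\E$ is a
quasitopos with all small limits and colimits.  Moreover, for every space
$B$ and every set $\Ss$ of spaces over $B$ containing the plots of $B$:
\begin{enumerate}
\item $\E_B$ has a left proper combinatorial model structure with weak
equivalences $W$, in which the cofibrations are monic and every member of
$\Ss$ is cofibrant.
\item It is Quillen equivalent to the slice of $\Ps_W$ over $B$, by a right
adjoint that is naturally weakly equivalent to the inclusion.  It is right
proper if $\Ps_W$ is.
\item If $\Ss$ is closed under $X\times_B-$, then $\E_B(X,-)$ is right
Quillen if and only if $X\times_B-$ preserves $W$.  When $\Ps_W$ is right
proper, this condition holds for every fibration $X\to B$ in $\E$.
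\end{enumerate}
Conversely, if a class of weak equivalences satisfies {\rm(W1)}, and parts
1 and 2 hold for $B=1$ and all $\Ss$, then the class is admissible.
\end{theorem}

\begin{proof}
The quasitopos statement is that of \cite{BH,BP}.  Parts 1--3 are
Props.\ \ref{model.prop}, \ref{quillen.prop} and \ref{mapping.prop},
together with Lemma \ref{R.lem}.  The last sentence of part 3 follows from
the right properness of $\E$.

For the converse, recall that $\Omega$ is injective.  So
$X\times\Omega\to X$ has the right lifting property for all monomorphisms,
and is a trivial fibration.  This gives (W2).  Given spaces $X$ and $Y$,
choose $\Ss$ to contain them.  Then $L(X\sqcup Y)$ is their coproduct in
the homotopy category of $\E$.  By (W1), $X\sqcup Y$ is their coproduct in
that of $\Ps_W$.  The inclusion induces an equivalence between these
homotopy categories, so (W3) holds.
\end{proof}

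Any set of spaces over $B$ lies in a set $\Ss$ that contains the plots and
is closed, up to isomorphism, under fibered products.  So part 3 can be
applied to any set of spaces $X$ at once.

\section{Stacks as Diffeological Spaces}
\label{stacks}

Here $\D$ is the site of open subsets of Euclidean spaces.  A {\bf
differentiable stack} is the stack presented by a Hausdorff Lie groupoid
$G_1\rightrightarrows G_0$.  We regard it as a simplicial presheaf by
taking nerves.

\begin{proposition}\label{stack.prop}
Every differentiable stack $\mathcal M$ is $W_\Omega$-local.  Hence
differentiable stacks and isomorphism classes of maps form, up to
equivalence, a full subcategory of the homotopy category of diffeological
spaces with weak equivalences $W_\Omega$.
\end{proposition}

\begin{proof}
The second statement follows from the first by Thm.\ \ref{main}.  To prove
the first, let the positive reals act on $\R$ by scaling.  Form the nerve
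of the action groupoid, and collapse to a point the nerve of the action on
$\{0\}$.  Call the result $J\in\Ps$.  The truth value of $t\ne0$ gives a
map $J\to\Omega$ sending $0$ to $\bot$ and $1$ to $\top$.  By
(\ref{contained}), it suffices to show that $\mathcal M$ is $W_J$-local.

The derived mapping space from $D\times J$ to $\mathcal M$ is the groupoid
of scaling-equivariant objects $x\in\mathcal M(D\times\R)$ whose action
over $D\times\{0\}$ is trivial.  We must show that pullback from
$\mathcal M(D)$ to this groupoid is an equivalence.

Locally on $D$, an equivariant isomorphism between pullbacks is a smooth
map $\phi\maps D\times\R\to G_1$ with $\phi(d,\lambda t)=\phi(d,t)$ for all
$\lambda>0$.  By continuity it is independent of $t$.  So the functor is
fully faithful, and we can check essential surjectivity locally on $D$.

After shrinking $D$, an equivariant object is given for small $t$ by smooth
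families of points $x(d,t)\in G_0$ and arrows
$g(d,\lambda,t)\maps x(d,t)\to x(d,\lambda t)$.  These satisfy
\[ g(d,\mu\lambda,t)=g(d,\mu,\lambda t)\,g(d,\lambda,t),\qquad
   g(d,\lambda,0)=1 . \]
The derivative $\partial_\lambda g|_{\lambda=1}$ lies in the Lie algebroid
at $x(d,t)$ and vanishes at $t=0$.  So it equals $t\,b(d,t)$ for a smooth
$b$.  The anchor sends $tb$ to $t\,\partial_tx$, so it sends $b$ to
$\partial_tx$.

We integrate $b$ as in \cite{CF}.  Locally, extend $b(d,t)$ to a smooth
family of sections of the algebroid, and let $\xi_{d,t}$ be the associated
right-invariant vector fields.  For small $t$, solve
\[ \partial_th(d,t)=\xi_{d,t}(h(d,t)),\qquad h(d,0)=1_{x(d,0)} . \]
The target of $h(d,t)$ obeys the same differential equation as $x(d,t)$.
So $h(d,t)$ is an arrow $x(d,0)\to x(d,t)$.  As functions of $\lambda$, both
$g(d,\lambda,t)h(d,t)$ and $h(d,\lambda t)$ solve
$\partial_\lambda y=t\,\xi_{d,\lambda t}(y)$, and they agree at
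$\lambda=1$.  So they are equal.  Thus, for small $t$, $h$ is an
equivariant isomorphism from the pullback of $x|_{t=0}$ to $x$.  It extends
uniquely to all $t$ by equivariance.
\end{proof}

\section{Inconvenient Properties}
\label{inconvenient}

In this section $\E$ is the category of diffeological spaces, Chen spaces
or simplicial complexes.

A {\bf double cover} of a space $X$ is a $\Z/2$-torsor over $X$ in $\T$.
Double covers can be glued by cocycles along epimorphisms of sheaves.  Call
a space {\bf connected} if every map from it to the discrete two-point
space is constant.  Equivalently, any two points are joined by a finite
chain of smooth curves, or of edges for a simplicial complex.  Two lifts of
a map from a connected space to a double cover agree everywhere or nowhere.

We consider model structures on $\E$ satisfying two conditions:
\begin{enumerate}
\item[(H1)] $\Omega\to1$ is a weak equivalence.
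\item[(H2)] Pullback along any weak equivalence $U\to X$ is an equivalence
between the groupoids of double covers of $X$ and of $U$.
\end{enumerate}
Concretely, (H2) says that every double cover of $U$ comes from $X$, and
that every section over $U$ of a cover of $X$ comes from a unique section
over $X$.  In particular $U$ is connected if and only if $X$ is.

Both conditions hold for $W_\R$, and for $W_\Omega$ in all three
categories.  Indeed, for smooth spaces the stack of double covers is
$W_\R$-local, since the double covers of a domain are the ordinary
topological ones.  For simplicial complexes it is $W_\Omega$-local, since
$D$ and $D\times\Omega$ are both simplices.  The conditions also hold for
the class of smooth homotopy equivalences.

\subsection{Products}

A model structure is {\bf cartesian} if the pushout-product of two
cofibrations is a cofibration, which is trivial when either factor is.

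\begin{lemma}\label{injective.lem}
Under {\rm(H1)} and {\rm(H2)}, every trivial cofibration $e\maps A\to K$ is
injective.
\end{lemma}

\begin{proof}
Suppose $e(p)=e(p')$ with $p\ne p'$.  Form $A^+$ from $A$ by adding a new
point $z$ and two copies of $\Omega$, one on $\{p,z\}$ and one on
$\{p',z\}$.  Let $A^+\to K^+$ be the pushout of $e$.  It is a weak
equivalence.

Glue the trivial double covers of the three pieces of $A^+$, exchanging the
sheets at $p'$ but not at $p$ or $z$.  By (H2) the result comes from a
cover $\widetilde K$ of $K^+$.  The given section over $A$ comes from a
section over $K$, so it sends $p$ and $p'$ to the same point of
$\widetilde K$.  The two copies of $\Omega$ give the same map
$\Omega\to K^+$.  Their given sections are then two lifts of this map that
agree at $z$ and differ at the other point.  This is impossible, since
$\Omega$ is connected.
\end{proof}

\begin{theorem}\label{not.cartesian}
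No model structure on diffeological spaces, Chen spaces or simplicial
complexes satisfying {\rm(H1)} and {\rm(H2)} is cartesian.
\end{theorem}

\begin{proof}
Suppose there is a cartesian one.  For smooth spaces, choose a trivial
fibration $\pi\maps Q\to\R$ with $Q$ cofibrant.  For simplicial complexes,
use $1$ in place of $\R$.  By (H2), $Q$ is nonempty and connected.

Choose a trivial cofibration $\Omega\to\Omega'$ with $\Omega'$ fibrant.  By
Lemma \ref{injective.lem}, the constant maps $\bot,\top\maps Q\to\Omega'$
are distinct.  By (H1) they are equal in the homotopy category, so they are
homotopic by way of a cylinder object $Q'$ for $Q$.  The inclusion of the
first end is a trivial cofibration $Q\to Q'$.  It is injective.  It is not
surjective, since the homotopy takes different values on the two ends.
Also $Q'$ is connected.  The pushout-product of this map with itself is a
trivial cofibration
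\[ U_0=(Q\times Q')\cup(Q'\times Q)\longrightarrow Q'\times Q' . \]
Here the union is one of sheaves, so every plot of $U_0$ lies locally in
one of the two pieces.

\medskip\noindent{\it Simplicial complexes.}
Choose an edge $\{q,q'\}$ of $Q'$ with $q\in Q$ and $q'\notin Q$.  The
vertices $(q,q')$ and $(q',q)$ of $U_0$ span an edge in $Q'\times Q'$, but
not in $U_0$.  Add this edge to $U_0$, obtaining $U_0^+$.  Since
$U_0\to U_0^+$ is epic, the pushout of our trivial cofibration along it is
$U_0^+\to Q'\times Q'$.  So $U_0\to U_0^+$ is a weak equivalence by
2-out-of-3.  But $U_0$ is connected, so $U_0^+$ has a nontrivial double
cover that is trivial on $U_0$.  This contradicts (H2).

\medskip\noindent{\it Smooth spaces.}
Since $Q$ is cofibrant, we have a trivial cofibration
\[ U=Q\times U_0\longrightarrow X=Q\times Q'\times Q' . \]
We build a curve in $X$ that switches infinitely often between the two
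pieces of $U$.

Constant maps $Q\to\R$ lift through $\pi$, so $\pi$ is surjective.  As $Q$
is connected, $\pi$ is nonconstant along some curve.  By the inverse
function theorem, after composing $\pi$ with an affine map, there is a plot
$c\maps(-1,1)\to Q$ with $\pi c(t)=t$.  We also write $\pi$ for the
composite $X\to Q\to\R$, using the first factor.

As $Q'$ is connected, some plot $\gamma\maps\R\to Q'$ takes values both in
$Q$ and outside it.  Let $\Lambda$ be the set of $t$ with $\gamma(t)\in Q$.
By bisection there are $s\in\R$ and sequences $x_n\in\Lambda$ and
$y_n\notin\Lambda$, with $x_n$ and $y_n$ within $2^{-n^2}$ of $s$.

Define even functions $\alpha,\beta\maps(-1,1)\to\R$, with
$\alpha(0)=\beta(0)=s$, as follows.  As $t$ decreases from $2^{-n}$ to
$2^{-n-1}$, first let $\beta$ move from $x_n$ to $y_n$ and on to $x_{n+1}$,
while $\alpha$ stays at $x_n$.  Then let $\alpha$ make the same two moves,
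while $\beta$ stays at $x_{n+1}$.  Each move takes a quarter of the
interval, and is an affine rescaling of one fixed smooth step function that
is constant near its ends.  The $m$th derivatives on this interval are
bounded by a constant times $2^{mn-n^2}$, so $\alpha$ and $\beta$ are
smooth.  By construction:
\begin{enumerate}
\item[(i)] for each $t\ne0$, at least one of $\alpha(t),\beta(t)$ lies in
$\Lambda$;
\item[(ii)] on every interval $(0,\delta)$, both $\alpha$ and $\beta$ take
values outside $\Lambda$.
\end{enumerate}
Put $p(t)=(c(t),\gamma\alpha(t),\gamma\beta(t))$.  This is a plot of $X$,
and by (i), $p(t)$ is a point of $U$ for $t\ne0$.  Let $\sim$ identify
$p(t)$ with $p(-t)$ for $0<|t|<1$, and nothing else.  The map of quotient
spaces $U/{\sim}\to X/{\sim}$ is a pushout of $U\to X$, so it is a weak
equivalence.

For $u\sim u'$ in $U$, let $\epsilon(u,u')\in\Z/2$ be $0$ if $u=u'$ and $1$
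otherwise.  This is a cocycle, since equivalence classes have at most two
elements.  We claim that $\epsilon(f,g)$ is locally constant for any plots
$f,g\maps V\to U$ with $f\sim g$ pointwise.

We may assume that $V$ is convex and that $f$ lands in one of the two
pieces of $U$.  The set $V'$ where $f\ne g$ is the set where
$\pi f\ne\pi g$, so it is open.  Suppose it is neither empty nor all of
$V$.  Then some segment in $V$ lies in $V'$ except for its final point.
Before that point we have $f=p(\pi f)$ and $\pi g=-\pi f\ne0$.  At the
final point $\pi f=\pi g$, so both vanish there by continuity.  Hence
$|\pi f|$ takes every value in some interval $(0,\delta)$ along the
segment.  Since $f$ lands in one piece, either $\alpha$ or $\beta$ maps
$(0,\delta)$ into $\Lambda$.  This contradicts (ii), and proves the claim.

So $\epsilon$ defines a double cover of $U/{\sim}$.  Its pullback to $U$
has a section $\theta$ with $\theta(p(t))\ne\theta(p(-t))$ for $t\ne0$.  By
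(H2) this cover comes from a cover $\widetilde X$ of $X/{\sim}$, and
$\theta$ extends to a smooth lift $\theta\maps X\to\widetilde X$ of the
quotient map.  Then $\theta(p(t))$ and $\theta(p(-t))$ are two lifts of a
single plot $(-1,1)\to X/{\sim}$.  They agree at $t=0$ and nowhere else,
which is impossible.
\end{proof}

\subsection{Cofibrant Objects}

Finally we show that the set $\Ss$ in Thm.\ \ref{main} cannot be replaced
by the class of all spaces.

\begin{theorem}\label{not.cofibrant}
Consider any model structure on diffeological spaces, Chen spaces or
simplicial complexes whose weak equivalences come from an admissible class
and satisfy {\rm(H2)}.  For every nonempty space $Q$ there is a fibrant
space $X$ such that $X\times Q$ is not cofibrant.  Consequently some
fibrant space is not cofibrant, and for some fibrant $X$ the mapping space
functor $\E(X,-)$ is not right Quillen.
\end{theorem}

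\begin{proof}
For a set $V$, let $\Gamma(V)$ be the complete graph on $V$ with a copy of
$\Omega$ for each edge.  That is, its plots are the functions that locally
take at most two values.  Form $\Gamma'(V)$ by replacing each edge with a
path of three copies of $\Omega$.  Choose a map from each such path onto
its edge, fixing the endpoints.  These maps lie in $W$, and both graphs are
obtained by attaching edges to $V$ through pushouts in $\T$ along
monomorphisms.  So the resulting map $\rho\maps\Gamma'(V)\to\Gamma(V)$ lies
in $W$.

Let $S=\Gamma(\{0,1,2\})$, and let $S\to S'$ be a fibrant replacement.  By
(H2), the nontrivial double cover of the triangle $S$ comes from a cover
$\widetilde S$ of $S'$.  Define $w\maps\Gamma'(V)\to S\to S'$ by sending
$V$ to $0$ and wrapping each subdivided edge once around $S$.  Then
$w^*\widetilde S$ is nontrivial on every subdivided triangle, since three
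is odd.

Choose $V$ uncountable and of cardinality greater than that of $S'$.  Let
$\Gamma(V)\to X$ be a fibrant replacement, and suppose $X\times Q$ is
cofibrant.  The zigzag
\[ X\times Q\to X\leftarrow\Gamma(V)\xleftarrow{\ \rho\ }\Gamma'(V)
   \xrightarrow{\ w\ }S' \]
is then represented by an actual map $X\times Q\to S'$.  Restricting it
with the help of a point of $Q$, we get a map $g\maps\Gamma(V)\to S'$ such
that $g\rho=w$ in the homotopy category.  By (H2), isomorphism classes of
double covers form a functor on the homotopy category.  So
$\rho^*g^*\widetilde S\cong w^*\widetilde S$.

However, $g$ takes the same value at some three elements of $V$.  It is
constant on the triangle they span, so $\rho^*g^*\widetilde S$ is trivial
on the corresponding subdivided triangle.  This is a contradiction.

For the last sentence of the theorem, first take $Q=1$, and then take $Q$
nonempty and cofibrant.
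\end{proof}

\end{document}
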